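\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\calB}{\mathcal B}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\DL}{\operatorname{DL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\bt}{\operatorname{bot}}
\newcommand{\wid}{\operatorname{width}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Conjugator length in quasi-isometric and commensurable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every unbounded conjugator length function of a finitely generated group is realized by a solvable group that has the same Cayley graph as the lamplighter group $\ZZ_4\wr\ZZ$. Every sequence of such functions is realized along a descending chain of index two subgroups. We also find all relations among the unbounded conjugator length functions of the subgroups containing a given normal subgroup of finite index.
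\end{abstract}

\section{Introduction}

The growth function, the Dehn function, and many other invariants of a finitely generated group can be read off from the large-scale geometry of its Cayley graph. Invariants coming from the conjugacy problem behave differently, and one would like to know how much of them survives when a group is replaced by a quasi-isometric or a commensurable one. We study two forms of this question for the conjugator length function.
\begin{itemize}
\item[(a)] Which values can it take within one quasi-isometry class, or within one commensurability class?
\item[(b)] How are its values on the finite index subgroups of one group related?
\end{itemize}

\begin{defn}
Let $G$ be a group with a finite generating set $X$ and word length $|\cdot|_X$. For $n\in\NN$, let $\CL_{G,X}(n)$ be the least integer $r\ge0$ such that any two conjugate elements $g,g'\in G$ with $|g|_X+|g'|_X\le n$ are conjugate by an element of length at most $r$. This is the \emph{conjugator length function} of $G$.
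\end{defn}

\begin{defn}
For $f,g\colon\NN\to\NN\cup\{0\}$, the notation $f\preccurlyeq g$ means that $f(n)\le Cg(Dn)$ for some $C,D\in\NN$ and all $n$, and $f\sim g$ means that $f\preccurlyeq g\preccurlyeq f$. We call $f$ \emph{admissible} if it is non-decreasing and $n\preccurlyeq f(n)$.
\end{defn}

The $\sim$-class of $\CL_{G,X}$ does not depend on $X$ and is denoted by $\CL_G$. The invariant goes back to Brick and Corson \cite{BC}; see \cite{BRS} for a survey and \cite{GW} for a large supply of values attained by finitely presented groups. For finitely generated groups, after partial results in \cite{Van25}, the possible values were determined independently by Vandeputte \cite{Van26} and by Goffer, Mihaila, and Osin \cite{GMO}: the function $\CL_G$ is bounded if the center of $G$ has finite index, it is admissible otherwise, and every admissible function occurs. The groups in \cite{Van26} are solvable of derived length $3$.

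Among finitely generated nilpotent groups, $\CL_G$ is a commensurability invariant \cite{DV}. In general it is not, as follows from the work of Collins and Miller \cite{CM}. The strongest previous result on question (a) is \cite[Theorem 1.4]{GMO}, which realizes any \emph{two} admissible functions by commensurable groups. Its proof uses a direct product with one factor for each function, and so is limited to finitely many functions.

Our first theorem realizes \emph{all} admissible functions on one graph. It involves the Diestel--Leader graph $\DL(4,4)$, which is a Cayley graph of $\ZZ_4\wr\ZZ$.

\begin{thm}\label{Thm:main1}
For every admissible function $f$, there is a finitely generated solvable group $G$ of derived length at most $3$ such that $\CL_G\sim f$ and some Cayley graph of $G$ is isomorphic to $\DL(4,4)$. If $f$ is computable, then the word and conjugacy problems in $G$ are decidable.
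\end{thm}

Thus a single quasi-isometry class contains every unbounded conjugator length function. The bounded function cannot be added, since it forces the group to be virtually abelian. The derived length cannot be lowered either, as there are only countably many finitely generated metabelian groups \cite{Hall}.

For commensurability, we pass from two functions to an arbitrary sequence, with the smallest possible index at each step.

\begin{thm}\label{Thm:main2}
For every sequence $f_1,f_2,\ldots$ of admissible functions, there is a chain of finitely generated groups $G_1>G_2>\cdots$ such that $|G_j:G_{j+1}|=2$ and $\CL_{G_j}\sim f_j$ for all $j$. These groups are solvable of derived length at most $3$ and quasi-isometric to $\ZZ_2\wr\ZZ$.
\end{thm}

\begin{cor}\label{Cor:count}
A set of $\sim$-classes of admissible functions can be realized within one commensurability class of finitely generated groups if and only if it is at most countable.
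\end{cor}

One might now expect that conjugator length can be prescribed at will on all finite index subgroups, subject only to invariance under conjugation. This is false, and we determine the obstructions for each finite quotient.

\begin{defn}
Let $F$ be a finite group. For $c\in F$ and subgroups $K\le L$ of the centralizer $C_F(c)$ with $c\in K$, put
$$
\calB(c)=\{H\le F\mid c\in H\},\qquad \calB(c,K,L)=\{H\le F\mid c\in H,\ L\not\subseteq KH\}.
$$
Non-empty sets of these two forms are called \emph{basic}.
\end{defn}

\begin{thm}\label{Thm:main3}
Let $F$ be a finite group, and let $(f_H)_{H\le F}$ be a family of admissible functions. There exist a finitely generated group $G$ and an epimorphism $\pi\colon G\to F$ with $\CL_{\pi^{-1}(H)}\sim f_H$ for all $H\le F$ if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] $f_H\sim f_{H'}$ whenever $H$ and $H'$ are conjugate in $F$.
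\item[(b)] For every $H\le F$, we have $f_H\preccurlyeq\max_{\calB\ni H}\,\min_{H'\in\calB}f_{H'}$, where $\calB$ ranges over the basic sets containing $H$.
\end{enumerate}
\end{thm}

For instance, (b) implies that $\CL_G\preccurlyeq\max_{c\in F}\CL_{\pi^{-1}(\langle c\rangle)}$.

\begin{cor}\label{Cor:cyclic}
Every family satisfying (a) is realized in this way if and only if $F$ is trivial or cyclic of prime power order.
\end{cor}

The groups in Theorems \ref{Thm:main1} and \ref{Thm:main2} are lamplighters whose lamps do not commute. Prescribing the commutators of distant lamps is an idea of Hall \cite{Hall}, applied to conjugator length in \cite{Van25,Van26}; there the commutators are central in the whole group. We let them be lamps located between the two given ones, which keeps the Cayley graph unchanged. Commutator relations of this shape occur in Tits' construction of Moufang twin trees (see \cite{GHM}), and our groups are cross-wired lamplighters in the sense of Cornulier, Fisher, and Kashyap \cite{CFK}. The construction for Theorem \ref{Thm:main3} develops the idea from \cite{GMO} of making a new generator commute with long conjugates of short words. Our results concern finitely generated groups only; in particular, no group quasi-isometric to a lamplighter group is finitely presented.

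Section \ref{sec:prel} contains conventions and a lemma on sampling functions. In Section \ref{sec:local}, we introduce the twisted lamplighters and reduce their conjugator length to linear algebra. Sections \ref{sec:main1}, \ref{sec:main2}, and \ref{sec:main3} prove Theorems \ref{Thm:main1}, \ref{Thm:main2}, and \ref{Thm:main3}, together with their corollaries.

\section{Preliminaries}\label{sec:prel}

\paragraph{2.1. Notation.} We write $g^h=h^{-1}gh$, and we denote centralizers by $C_G(g)$. Intervals are subsets of $\ZZ$. Constants hidden in $O(\cdot)$ depend only on the group under consideration and its generators.

Additive constants do not affect the $\sim$-class of a non-decreasing unbounded function. Hence, in computing an unbounded $\CL_G$, we may replace word length by any function comparable to it up to multiplicative and additive constants. In particular, elements of a finite index subgroup may be measured in the ambient group. If $f$ is admissible, then $f(n)+Cn\sim f(n)$. Maxima and minima of finitely many admissible functions are admissible, and they respect $\sim$.

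\paragraph{2.2. Sampling admissible functions.} The next lemma encodes several functions at once by disjoint sets of scales.

\begin{lem}\label{Lem:sample}
Let $f_1,f_2,\ldots$ be admissible functions and let $D_1,D_2,\ldots\in\NN$. There exist pairwise disjoint sets $E_j\subseteq\NN$ and numbers $n_e\in\{1,2,4,\ldots\}$, for $e\in E=\bigcup_jE_j$, such that for each $j$:
\begin{enumerate}
\item[(a)] the numbers $n_e$ with $e\in E_j$ are pairwise distinct and satisfy $D_jn_e\le2^e$;
\item[(b)] the function $\hat f_j(n)=\max\{2^e\mid e\in E_j,\ n_e\le n\}$ is equivalent to $f_j$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m\ge0$, let $e_j(m)$ be the least $e\in\NN$ such that $e\equiv2^{j-1}\pmod{2^j}$ and $2^e\ge f_j(2^m)+D_j2^m$. Let $E_j=\{e_j(m)\mid m\ge0\}$. For $e\in E_j$, put $n_e=2^m$, where $m$ is least with $e_j(m)=e$. The sets $E_j$ are disjoint and (a) holds. Since $e_j$ is non-decreasing, $\hat f_j(n)=2^{e_j(m)}$ whenever $2^m\le n<2^{m+1}$. Therefore $f_j(n)\le\hat f_j(2n)$ and $\hat f_j(n)\le2^{2^j}(f_j(n)+D_jn)$, which gives (b).
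\end{proof}

\section{Twisted lamplighter groups}\label{sec:local}

\paragraph{3.1. Local maps and Cayley graphs.} Let $R=\FF_2[t,t^{-1}]$. The \emph{support} $\supp a$ of $a\in R^d$ is the set of exponents occurring in at least one coordinate of $a$. We denote its largest and smallest elements by $\tp a$ and $\bt a$, and we put
$$
\wid a=\tp a-\bt a,\qquad \|a\|=\max\{|i|\mid i\in\supp a\}.
$$
By convention, $\tp0=-\infty$, $\bt 0=\infty$, and $\|0\|=0$. The elements $t^ra$, $r\in\ZZ$, are the \emph{translates} of $a$.

\begin{defn}[\bf Local maps]
A biadditive map $\beta\colon R\times R\to R^d$, where $d\ge1$, is \emph{local} if $\beta(ta,tx)=t\beta(a,x)$ for all $a,x\in R$, and
$$
\supp\beta(t^i,t^k)\subseteq[\min\{i,k\},\max\{i,k\}]\qquad\text{for all } i,k\in\ZZ.
$$
Its \emph{commutator form} is $\omega(a,x)=\beta(a,x)+\beta(x,a)$.
\end{defn}

Note that $\omega$ is symmetric and $\omega(a,a)=0$. Given a local map $\beta$, let $N$ be the set $R\times R^d$ with the multiplication
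$$
(a,c)(x,y)=(a+x,\ c+y+\beta(a,x)).
$$
This is a group, with $(a,c)^{-1}=(a,c+\beta(a,a))$ and
\begin{equation}\label{Eq:conj}
(a,c)^{(x,y)}=(a,\ c+\omega(a,x)).
\end{equation}
In particular, $N$ is nilpotent of class at most $2$. Multiplication of all coordinates by $t$ is an automorphism of $N$, and we define
$$
G(\beta)=N\rtimes\langle\tau\rangle,\qquad\text{where }\ \tau w\tau^{-1}=tw\ \text{ for } w\in N.
$$
This group is solvable of derived length at most $3$. For $\beta=0$, it is $\ZZ_2^{d+1}\wr\ZZ$, a subgroup of index $d+1$ in $\ZZ_2\wr\ZZ$.

Put $q=2^{d+1}$. By locality, the elements of $N$ supported in an interval $I$ form a subgroup $N_I$, which has order $q^{|I|}$ if $I$ is finite. If an interval $I$ is a disjoint union of intervals $I_1$ and $I_2$, then
\begin{equation}\label{Eq:split}
N_{I_1}\cap N_{I_2}=1\qquad\text{and}\qquad N_I=N_{I_1}N_{I_2}.
\end{equation}
The second equality follows from the first by counting if $I$ is finite, and by taking unions in general.

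Let $T$ be a $(q+1)$-regular tree with a height function $h$ to $\ZZ$ such that each vertex has one neighbor one level lower and $q$ neighbors one level higher. The graph $\DL(q,q)$ has as vertices the pairs $(p_1,p_2)$ of vertices of $T$ with $h(p_1)+h(p_2)=0$, and two pairs are adjacent if they are adjacent in both coordinates. It is a Cayley graph of $\ZZ_q\wr\ZZ$; see \cite{Woe}. The first part of the next proposition is an instance of the construction in \cite{CFK}. For $w\in N$, put $\|w\tau^k\|=\max\{\|w\|,|k|\}$.

\begin{prop}\label{Prop:DL}
The set $S=N_{\{0\}}\tau$ generates $G(\beta)$, and the corresponding Cayley graph is isomorphic to $\DL(q,q)$. Moreover, $\|g\|\le|g|_S\le5\|g\|+2$ for all $g\in G(\beta)$.
\end{prop}

\begin{proof}
Right multiplication by an element of $S^{\pm1}$ increases $\|\cdot\|$ by at most $1$. Conversely, let $g=w\tau^k$ and $r=\|g\|$. By (\ref{Eq:split}), $w=w_{-r}\cdots w_r$ with $w_i\in N_{\{i\}}$. Then $s_i=\tau^{-i}w_i\tau^{i+1}\in S$ and $g=\tau^{-r}s_{-r}\cdots s_r\tau^{k-r-1}$. This proves the inequalities.

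The cosets $wN_{[k,\infty)}$, placed at height $k$, form a copy of $T$ if each is joined to the coset of $N_{[k-1,\infty)}$ containing it. Likewise, the cosets $wN_{(-\infty,k)}$, placed at height $-k$, form a copy of $T$. By (\ref{Eq:split}), the map
$$
w\tau^k\mapsto\big(wN_{[k,\infty)},\ wN_{(-\infty,k)}\big)
$$
is a bijection onto the vertex set of $\DL(q,q)$. The images of $w\tau^k$ and $w'\tau^{k+1}$ are adjacent if and only if $w^{-1}w'\in N_{[k,\infty)}\cap N_{(-\infty,k]}=N_{\{k\}}$, that is, if and only if $(w\tau^k)^{-1}w'\tau^{k+1}\in S$.
\end{proof}

\paragraph{3.2. Conjugator length.} A non-zero ideal $M$ of $R$ has finite index. It defines the subgroup
$$
G_M=\{(a,c)\tau^k\in G(\beta)\mid a\in M\}
$$
of index $|R/M|$.

\begin{defn}
Let $\lambda_M(n)$ be the least integer $r\ge0$ with the following property: for all $a,x\in M$ with $\|a\|\le n$ and $\|\omega(a,x)\|\le n$, there is $x'\in M$ such that $\omega(a,x')=\omega(a,x)$ and $\|x'\|\le r$.
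\end{defn}

\begin{prop}\label{Prop:CL}
$\CL_{G_M}(n)\sim n+\lambda_M(n)$.
\end{prop}

\begin{proof}
By Proposition \ref{Prop:DL}, we may measure lengths by $\|\cdot\|$. If $\supp c=\{0\}$, then every element conjugating $(0,c)$ to $(0,t^nc)$ has $\tau$-exponent $-n$. Thus $n\preccurlyeq\CL_{G_M}(n)$. Next, let $a,x\in M$ and $a\ne0$. By (\ref{Eq:conj}), an element $(x',y)\tau^j$ conjugates $(a,0)$ to $(a,\omega(a,x))$ if and only if $j=0$ and $\omega(a,x')=\omega(a,x)$. Thus $\lambda_M\preccurlyeq\CL_{G_M}$.

For the upper bound, let $g=w\tau^k$ and $g'=w'\tau^k$ be non-trivial elements of $G_M$ with $\|g\|,\|g'\|\le n$. Suppose that $g^h=g'$, where $h=y\tau^j\in G_M$ and $y\in N$. This means that
\begin{equation}\label{Eq:twist}
w\cdot(t^ky)=y\cdot(t^jw').
\end{equation}

\emph{Case 1: $k=0$.} Write $w=(a,c)$, and let $x\in M$ be the first coordinate of $y$. Then $t^jw'=(a,c+\omega(a,x))$. Comparing the first coordinates if $a\ne0$, and the second ones if $a=0$, we get $|j|\le2n$. Hence $\|\omega(a,x)\|\le3n$, and we can replace $y$ by $(x',0)$ with $x'\in M$ and $\|x'\|\le\lambda_M(3n)$.

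\emph{Case 2: $k\ne0$.} Multiplying $h$ on the left by a power of $g$, we may assume that $|j|<|k|\le n$. Then $w$ and $t^jw'$ lie in $N_{[-2n,2n]}$. By (\ref{Eq:twist}), for every $p\ge2n$ the subgroup $N_{(-\infty,p]}$ contains either both or neither of $y$ and $t^ky$. If $y\neq1$, these two elements have different tops, so both tops are at most $2n$. In the same way, $\bt y\ge-2n$. Thus $\|h\|\le2n$.
\end{proof}

\section{Proof of Theorem \ref{Thm:main1}}\label{sec:main1}

Let $f$ be admissible. For $m\ge0$, put
$$
r_m=2^m,\qquad l_m=f(2^m)+2^m,\qquad k_m=r_m+l_m.
$$
In each of these three sequences, the $m$-th term exceeds the previous one by at least $2^{m-1}$. Define a local map $\beta\colon R\times R\to R$ by
$$
\beta(t^i,t^k)=\begin{cases}t^{i+r_m}&\text{if }k-i=k_m\text{ for some }m,\\0&\text{otherwise.}\end{cases}
$$
For $a=\sum a_it^i$ and $x=\sum x_it^i$, we have $\omega(a,x)=\sum_m\omega_m(a,x)$, where
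\begin{equation}\label{Eq:om}
\omega_m(a,x)=\sum_ia_i\big(x_{i+k_m}t^{i+r_m}+x_{i-k_m}t^{i-l_m}\big).
\end{equation}

\begin{lem}[Upper bound]\label{Lem:up1}
$\lambda_R(n)\le f(4n)+9n$.
\end{lem}

\begin{proof}
Suppose that $\|a\|\le n$ and $\|\omega(a,x)\|\le n$. Let $\mu$ be the least integer with $2^\mu>2n$. The support of $\omega_m(a,x)$ lies in the $n$-neighborhood of $\{r_m,-l_m\}$. For $m>\mu$, this neighborhood is disjoint from $[-n,n]$ and from the neighborhoods corresponding to all other indices. Hence $\omega_m(a,x)=0$ for $m>\mu$.

Let $x'$ be obtained from $x$ by deleting all terms with exponents outside $[-k_\mu-n,k_\mu+n]$. By (\ref{Eq:om}), $\omega_m(a,x')=\omega_m(a,x)$ for $m\le\mu$. For $m>\mu$, we have $k_m-n>k_\mu+n$, so $\omega_m(a,x')=0$. Thus $\omega(a,x')=\omega(a,x)$. Since $2^\mu\le4n$, we obtain $\|x'\|\le k_\mu+n\le f(4n)+9n$.
\end{proof}

\begin{lem}[Lower bound]\label{Lem:low1}
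$\lambda_R(2n)\ge f(n)$.
\end{lem}

\begin{proof}
Choose $m$ with $n\le2^m\le2n$. By (\ref{Eq:om}), $\omega(1,t^{k_m})=t^{r_m}$, and the coefficient of $t^{r_m}$ in $\omega(1,x')$ equals $x'_{k_m}$ for every $x'$. Hence $\lambda_R(2^m)\ge k_m\ge f(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main1}]
Let $G=G(\beta)$. Here $d=1$, so $\DL(4,4)$ is a Cayley graph of $G$ by Proposition \ref{Prop:DL}. Proposition \ref{Prop:CL} and the two lemmas give $\CL_G\sim f$. If $f$ is computable, then so is the multiplication in $G$, and this solves the word problem. The computable upper bound on $\CL_G$ then solves the conjugacy problem.
\end{proof}

\section{$\CL$ along chains of index two subgroups}\label{sec:main2}

To prove Theorem \ref{Thm:main2}, we construct a commutator form that is non-degenerate, except that it vanishes on a prescribed list of pairs with distant supports. Each such pair will force a long conjugator in exactly one group of the chain.

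\paragraph{5.1. Local maps with prescribed commuting pairs.}

\begin{defn}[\bf Systems of pairs]
A family $(u_e,v_e)_{e\in E}$ of pairs of non-zero elements of $R$, where $E\subseteq\NN$, is a \emph{system of pairs} if the following hold for every $e$.
\begin{enumerate}
\item[(P1)] All differences $k-i$ with $i\in\supp u_e$ and $k\in\supp v_e$ satisfy $2^e\le k-i\le1.05\cdot2^e$.
\item[(P2)] Each of the numbers $\tp v_e-\tp u_e$ and $\bt v_e-\bt u_e$ arises as such a difference from only one pair $(i,k)$.
\end{enumerate}
\end{defn}

Put $\kappa_e=\tp v_e-\tp u_e$. By (P1),
\begin{equation}\label{Eq:width}
\wid u_e+\wid v_e\le2^e/20\le\kappa_e/20,
\end{equation}
and no $\kappa_{e'}$ with $e'\ne e$ lies between $0.9\kappa_e$ and $1.1\kappa_e$.

\begin{lem}\label{Lem:rigid}
For every system of pairs, there is a local map $R\times R\to R^5$ whose commutator form $\omega$ has the following properties.
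\begin{enumerate}
\item[(a)] $\omega(u_e,v_e)=0$ for all $e\in E$.
\item[(b)] Suppose that $a,x\ne0$, that $\kappa=\tp x-\tp a>0$, and that $\tp\omega(a,x)<\tp a+\lfloor\kappa/4\rfloor$. Then $\kappa=\kappa_e$ for some $e\in E$, and for $r=\tp a-\tp u_e$ we have
$$
\tp(a+t^ru_e)<\tp a-\kappa/10,\qquad\tp(x+t^rv_e)<\tp x-\kappa/10.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Translating each pair, we may assume that $\tp u_e=0$. For $p=1,2$, identify $\FF_2[\theta,\theta^{-1}]$ with $R^{p+1}$ by putting $t=\theta^{p+1}$ and using the basis $1,\theta,\ldots,\theta^p$. Then $\theta^j$ has support $\{\lfloor j/(p+1)\rfloor\}$. We write $\deg$ for the largest exponent of $\theta$. Define
$$
\beta_p(t^i,t^k)=\begin{cases}
0&\text{if }k\le i,\\
\theta^{pi+k}+\theta^{(p+1)i}\,u_e(\theta^p)\,v_e(\theta)&\text{if }k-i=\kappa_e\text{ for some }e,\\
\theta^{pi+k}&\text{otherwise.}
\end{cases}
$$
In the middle case, the leading term of the second summand is $\theta^{pi+k}$, so the sum has degree less than $pi+k$. All its exponents are at least $(p+1)i$, since $p\bt u_e+\bt v_e\ge0$ by (P1) and (\ref{Eq:width}). Hence $\beta_p$ is local. We take the map $(\beta_1,\beta_2)$, and we denote the components of $\omega$ by $\omega_1$ and $\omega_2$.

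The terms $\theta^{pi+k}$ contribute $u_e(\theta^p)v_e(\theta)$ to $\omega_p(u_e,v_e)=\beta_p(u_e,v_e)$. By (P1) and (P2), the middle case occurs only for $(i,k)=(0,\kappa_e)$, and it contributes the same product once more. This proves (a).

To prove (b), we use the following observation.
\begin{itemize}
\item[($*$)] \emph{Let $\mu\le\nu$ be the tops of non-zero $y,z\in R$, in either order. Then $\deg\omega_p(y,z)\le p\mu+\nu$, with equality if $\nu-\mu$ is neither $0$ nor one of the $\kappa_e$.}
\end{itemize}
Indeed, $\deg\omega_p(t^i,t^k)\le p\min\{i,k\}+\max\{i,k\}\le p\mu+\nu$ for all $i\in\supp y$ and $k\in\supp z$. If $\mu<\nu$, the last inequality is strict unless $i=\tp y$ and $k=\tp z$.

We may assume that $\tp a=0$. The hypothesis of (b) then gives
\begin{equation}\label{Eq:deg}
\deg\omega_p(a,x)<3\kappa/4\qquad\text{for }p=1,2.
\end{equation}
By ($*$), $\kappa=\kappa_e$ for some $e$. Put $a'=a+u_e$ and $x'=x+v_e$, and define $\delta,\delta'\in\NN\cup\{\infty\}$ by $\tp a'=-\delta$ and $\tp x'=\kappa-\delta'$. By (a),
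$$
\omega(a,x)=\omega(a',v_e)+\omega(a,x').
$$
Suppose that $\min\{\delta,\delta'\}\le\kappa/10$. If $\delta<\delta'$, then $\kappa+\delta$ is not one of the $\kappa_{e'}$, and ($*$) gives
$$
\deg\omega_1(a',v_e)=\kappa-\delta>\kappa-\delta'\ge\deg\omega_1(a,x').
$$
If $\delta'\le\delta$, then $\kappa-\delta'$ is positive and is not one of the $\kappa_{e'}$, and ($*$) gives
$$
\deg\omega_2(a,x')=\kappa-\delta'>\kappa-2\delta\ge\deg\omega_2(a',v_e).
$$
In both cases, some $\omega_p(a,x)$ has degree at least $0.9\kappa$, contrary to (\ref{Eq:deg}). Hence $\delta,\delta'>\kappa/10$, which is (b).
\end{proof}

We also need the mirror image of (b). Write $\bar a(t)=a(t^{-1})$. If $(u_e,v_e)$ is a system of pairs, then so is $(\bar v_e,\bar u_e)$. Let $\beta^+$ and $\beta^-$ be the maps given by Lemma \ref{Lem:rigid} for these two systems, and put
\begin{equation}\label{Eq:beta}
\beta(a,x)=\Big(\beta^+(a,x),\ \overline{\beta^-(\bar a,\bar x)}\Big)\in R^{10}.
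\end{equation}
This is a local map. From now on, $\omega$ denotes its commutator form, which still satisfies (a) and (b). We call $z$ a \emph{partner} of $a$ if $\{a,z\}=\{t^ru_e,t^rv_e\}$ for some $r\in\ZZ$ and $e\in E$. In this case $\omega(a,z)=0$.

\begin{lem}\label{Lem:partners}
Suppose that $a\ne0$, $\|a\|\le n$, and $\|\omega(a,x)\|\le n$. Then $x=x_0+z_1+\cdots+z_s$, where $\|x_0\|\le21n$ and all $z_i$ are partners of $a$.
\end{lem}

\begin{proof}
Suppose that $\tp x>21n$. Then $\kappa=\tp x-\tp a>20n$, and Lemma \ref{Lem:rigid}(b) applies. Both $a$ and $t^ru_e$ have width at most $\kappa/10$ and the same top, so the first inequality there forces $a=t^ru_e$. Thus $z=t^rv_e$ is a partner of $a$ with $\tp z=\tp x$ and $\bt z>\tp a$. Replacing $x$ by $x+z$ lowers the top and preserves $\omega(a,x)$. After finitely many steps, $\tp x\le21n$.

If now $\bt x<-21n$, the same argument applied to $\beta^-$, $\bar a$, and $\bar x$ gives a partner $z$ of $a$ with $\bt z=\bt x$ and $\tp z<\bt a$. Adding it raises the bottom and keeps the top at most $21n$. Repeating this step completes the proof.
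\end{proof}

\paragraph{5.2. The chain.} Let $f_1,f_2,\ldots$ be admissible. Apply Lemma \ref{Lem:sample} with $D_j=20(2j+1)2^{j+3}$. For $e\in E_j$, put
$$
m_e=2^{j+1}(2n_e+1)+1,\qquad u_e=(1+t^{-m_e})^{j+1},\qquad v_e=t^{2^e}(1+t^{m_e+2})^j.
$$
Since $m_e+2\le2^{j+3}n_e$, we have $(2j+1)(m_e+2)\le D_jn_e/20\le2^e/20$, and (P1) follows. A failure of (P2) would give $im_e=k(m_e+2)$ for some integers $i$ and $1\le k\le j$. This is impossible, as $m_e>j$ and $m_e$ is coprime to $m_e+2$. So $(u_e,v_e)_{e\in E}$ is a system of pairs. Let $\beta$ be the map (\ref{Eq:beta}).

\begin{lem}\label{Lem:kernel}
For each $e\in E$, the solutions of $\omega(u_e,x)=0$ are $0$, $u_e$, $v_e$, and $u_e+v_e$.
\end{lem}

\begin{proof}
The \emph{gap} of a polynomial with at least two terms is the difference between its two largest exponents. The gaps of $u_e$ and $v_e$ are $m_e$ and $m_e+2$, respectively, multiplied by powers of $2$. We have $m_e\equiv1\pmod4$, and $m_e$ determines $j$ and $n_e$, hence $e$. So all the polynomials $u_e$, $v_e$ $(e\in E)$ have different gaps.

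Let $x\ne0$ be a solution with $\tp x\ne\tp u_e$. Apply Lemma \ref{Lem:rigid}(b) to $(u_e,x)$ or to $(x,u_e)$, whichever has increasing tops. We obtain $e'\in E$ and a translate $w$ of $u_{e'}$ or of $v_{e'}$, respectively, such that $\tp(u_e+w)<\tp u_e-\kappa_{e'}/10$. By (\ref{Eq:width}), $u_e$ and $w$ have the same gap. Hence we are in the first case and $e'=e$, so $\tp x=\tp v_e$. Thus the non-zero solutions have only two possible tops, and the space of solutions has dimension at most $2$. It contains $u_e$ and $v_e$.
\end{proof}

Let $\sigma(a)$ be the multiplicity of $1+t$ as a factor of $a\in R$. As $m_e$ is odd,
\begin{equation}\label{Eq:val}
\sigma(u_e)=j+1\quad\text{and}\quad\sigma(v_e)=j\qquad\text{for }e\in E_j.
\end{equation}
Put $M_j=(1+t)^{j+1}R$.

\begin{lem}[Upper bound]\label{Lem:up2}
$\lambda_{M_j}(n)\le21n+2\hat f_j(n)$.
\end{lem}

\begin{proof}
Let $a,x\in M_j$ with $\|a\|,\|\omega(a,x)\|\le n$. We may assume that $a\neq0$. Write $x=x_0+z_1+\cdots+z_s$ as in Lemma \ref{Lem:partners}, and let $x'$ be obtained by omitting those $z_i$ that lie in $M_j$. Then $x'\in M_j$ and $\omega(a,x')=\omega(a,x)$.

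Each remaining partner $z$ satisfies $\sigma(z)\le j<\sigma(a)$. By (\ref{Eq:val}), this is possible only if $a=t^ru_e$ and $z=t^rv_e$ with $e\in E_j$. Here $|r|\le n$ and $2n_e\le\wid u_e\le2n$. Hence $\|z\|\le n+1.05\cdot2^e\le n+2\hat f_j(n)$. The norm of a sum is at most the largest norm of a summand, and the lemma follows.
\end{proof}

\begin{lem}[Lower bound]\label{Lem:low2}
$\lambda_{M_j}(D_jn)\ge\hat f_j(n)$.
\end{lem}

\begin{proof}
Let $e\in E_j$ with $n_e\le n$, and let $b=(1+t)^j$. By (\ref{Eq:val}), both $u_e$ and $x=b+v_e$ lie in $M_j$. We have $\omega(u_e,x)=\omega(u_e,b)$. By locality, this element and $u_e$ have norm at most $(j+1)m_e\le D_jn$. By Lemma \ref{Lem:kernel}, the solutions of $\omega(u_e,x')=\omega(u_e,x)$ are $b$, $b+u_e$, $b+v_e$, and $b+u_e+v_e$. The first two are not in $M_j$, and the last two have norm at least $2^e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main2}]
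Let $G_j=G_{M_j}\le G(\beta)$. Then $|G_j:G_{j+1}|=|M_j/M_{j+1}|=2$. By Proposition \ref{Prop:CL} and Lemmas \ref{Lem:up2} and \ref{Lem:low2}, $\CL_{G_j}\sim\hat f_j\sim f_j$. By Proposition \ref{Prop:DL}, $G(\beta)$ has a Cayley graph in common with $\ZZ_2^{11}\wr\ZZ$, so every $G_j$ is quasi-isometric to $\ZZ_2\wr\ZZ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:count}]
Countable sets are realized by Theorem \ref{Thm:main2}. Conversely, a finitely generated group $G$ has countably many finite index subgroups. Every group commensurable with $G$ has a finite index normal subgroup $P$ isomorphic to one of them. Such an extension of $P$ is determined by a finite group, finitely many automorphisms of $P$, and finitely many elements of $P$. Since $P$ is finitely generated, there are only countably many choices.
\end{proof}

\section{$\CL$ and finite quotients}\label{sec:main3}

In this section, $G$ is a finitely generated group with word length $|\cdot|$ and a homomorphism $\pi$ to a finite group. We put $G_H=\pi^{-1}(H)$, and we write $\CL_H$ for the conjugator length function of $G_H$ measured by $|\cdot|$.

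\paragraph{6.1. Necessity.} Conjugate subgroups of $F$ have isomorphic preimages, so condition (a) of Theorem \ref{Thm:main3} is necessary. The necessity of (b) follows from the next proposition.

\begin{prop}\label{Prop:nec}
Let $\pi\colon G\to F$ be an epimorphism, and suppose that every element of $F$ has a preimage of length at most $\rho$. Then, for all $H\le F$ and $n\in\NN$,
$$
\CL_H(n)\le(|F|+1)(n+\mu+\rho),\quad\text{where }\ \mu=\max_{\calB\ni H}\,\min_{H'\in\calB}\CL_{H'}(2n+2\rho).
$$
\end{prop}

\begin{proof}
Let $g,g',y\in G_H$ satisfy $g^y=g'$ and $|g|+|g'|\le n$. Put $c=\pi(g)$ and $r=n+\mu+\rho$.

Choose $z$ with $\pi(z)=\pi(y)$ and $|z|\le\rho$. The elements $g$ and $zg'z^{-1}$ are conjugate by $yz^{-1}\in\ker\pi$, so they are conjugate in $G_{H'}$ for every $H'\in\calB(c)$. Since $H\in\calB(c)$, they are conjugate by an element of length at most $\mu$. Hence $g^{y_0}=g'$ for some $y_0\in G$ with $|y_0|\le\mu+\rho$.

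Let $L=\pi(C_G(g))$, and let $K$ be generated by the images of the elements of $C_G(g)$ of length at most $r$. Then $c\in K\le L\le C_F(c)$. We claim that $L\subseteq KH$. Otherwise $H\in\calB(c,K,L)$, so there is $H'\in\calB(c,K,L)$ with $\CL_{H'}(2n+2\rho)\le\mu$. Pick $v$ with $\pi(v)\in L\setminus KH'$ and $|v|\le\rho$. Since $v\in C_G(g)\ker\pi$, the elements $g$ and $g^v$ are conjugate in $G_{H'}$. Thus $g^v=g^h$ for some $h\in G_{H'}$ with $|h|\le\mu$. But then $vh^{-1}\in C_G(g)$ has length at most $r$, so $\pi(v)\in KH'$. This contradiction proves the claim.

As $y_0y^{-1}\in C_G(g)$, we have $\pi(y_0)\in LH\subseteq KH$. Every element of $K$ has a preimage in $C_G(g)$ of length at most $|F|r$. Multiplying $y_0$ on the left by a suitable such preimage gives a conjugator in $G_H$ of length at most $(|F|+1)r$.
\end{proof}

\paragraph{6.2. The construction.} Let $(f_H)$ satisfy (a) and (b). Put $\widetilde F=F\times\ZZ_2$ and $m=|\widetilde F|$. If $K=\langle c\rangle$ and $L=K\times\ZZ_2$, then $L\not\subseteq KH$ for all $H\le F$. Hence we can list the basic sets of both forms, with repetitions, as
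$$
\calB_j=\{H\le F\mid c_j\in H,\ L_j\not\subseteq K_jH\},\qquad j=1,\ldots,J,
$$
where $c_j\in K_j\le L_j\le C_{\widetilde F}(c_j)$, and $c_1,\ldots,c_J$ run through all elements of $F$. Apply Lemma \ref{Lem:sample} to the functions $f_j=\min_{H\in\calB_j}f_H$, with $D_j=1$.

We form a finite set $S$ of indices. Each $s\in S$ has a \emph{type} $j\le J$, an element $\gamma_s\in L_j$, an exponent $m_s$ dividing $m$, and numbers $k_s(e)$ for $e\in E_j$. The indices of type $j$ are of three kinds:
\begin{enumerate}
\item[(i)] one for each $\gamma\in K_j$, with $\gamma_s=\gamma$, $m_s=1$, and $k_s(e)=n_e$;
\item[(ii)] one for each $\gamma\in L_j$ and each prime $p$ dividing the order of $c_j$, with $\gamma_s=\gamma$, $m_s=p$, and $k_s(e)=n_e$;
\item[(iii)] one for each $\gamma\in L_j$, with $\gamma_s=\gamma$, $m_s=1$, and $k_s(e)=2^e$.
\end{enumerate}
For fixed $s$, the $k_s(e)$ are distinct powers of $2$, and $k_s(e)\ge n_e$.

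Let $\Phi$ be the free group on the letters $x$, $a_j$ $(j\le J)$, and $z_s$ $(s\in S)$. For $e\in E_j$ and $s$ of type $j$, put
$$
w_e=a_jx^{n_e},\qquad\Lambda_s=\big\langle z_s^{k_s(e)}w_e^{m_s}z_s^{-k_s(e)}\ \big|\ e\in E_j\big\rangle\le\Phi.
$$
Our group is the multiple HNN-extension
$$
G=\big\langle\Phi,\ b_s\ (s\in S)\ \big|\ b_su=ub_s\ (u\in\Lambda_s,\ s\in S)\big\rangle.
$$
Since $L_j$ centralizes $c_j$, there is a homomorphism $\pi\colon G\to\widetilde F$ with $\pi(a_j)=c_j$, $\pi(x)=\pi(z_s)=1$, and $\pi(b_s)=\gamma_s$. Its image contains $F$. We will show that $\CL_H\sim f_H$ for all $H\le F$; then $G_F\to F$ is the required epimorphism.

Let $\Gamma_s$ be the labeled graph consisting of a ray with vertices $0,1,2,\ldots$ and edges labeled $z_s$, together with a loop labeled $w_e^{m_s}$ attached at the vertex $k_s(e)$ for each $e\in E_j$. This graph is folded. Hence the Schreier graph of the right cosets of $\Lambda_s$ is $\Gamma_s$, based at $0$, with trees attached \cite{Sta}. We will use the following obvious fact.
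\begin{itemize}
\item[($\dag$)] \emph{A reduced path in $\Gamma_s$ without $z_s$-edges lies in one loop. If its label contains at least two letters $a_j^{\pm1}$, then it contains $(a_jx^{n_e}a_j)^{\pm1}$, and so it determines the index $e$ of the loop.}
\end{itemize}

\begin{lem}\label{Lem:overlap}
Let $s,s'\in S$, and let $p,p'\in\Phi$ have length at most $n$. Suppose that $s\ne s'$ or $p\notin\Lambda_s$. If $y\in\Lambda_s\cap p\Lambda_{s'}p'$ and $|y|>9n$, then $y=\alpha w_e^i\alpha'$ for some $e$, some $i\in\ZZ$, and some $\alpha,\alpha'\in\Phi$, with $|\alpha|,|\alpha'|,|w_e|\le2n$.
\end{lem}

\begin{proof}
Write $y=py'p'$ with $y'\in\Lambda_{s'}$. In the Cayley tree of $\Phi$, the geodesics $[1,y]$ and $[p,py']$ have corresponding endpoints within distance $n$, so they overlap. Thus the reduced words for $y$ and $y'$ are $y_1Wy_2$ and $y_1'Wy_2'$, where $|y_1|,|y_2|\le n$ and $p=y_1(y_1')^{-1}$. The word $W$ labels a path in $\Gamma_s$ with both endpoints within distance $n$ of $0$, and also a path in $\Gamma_{s'}$. A loop containing an endpoint of the first path has $n_e\le k_s(e)\le n$.

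If $W$ does not involve $z_s$, it is a subword of a power of some $w_e$ with $n_e\le n$, and we are done. Suppose that it involves $z_s$. Then $s=s'$. Since $p\notin\Lambda_s$, the two paths start at different vertices, and so they are at different vertices at all times. A non-empty subword without $z_s^{\pm1}$ lying between two letters $z_s^{\pm1}$ would label closed paths at the base points of two different loops. It would then be a power of two different words $w_e$, which is impossible. Hence $W=W_1z_s^lW_2$, where $l\ne0$ and $W_1,W_2$ do not involve $z_s$. Clearly $|l|\le n$. Each non-empty $W_i$ is read in two different loops, so $|W_i|\le2n+1$ by ($\dag$). Therefore $|y|\le7n+2$, a contradiction.
\end{proof}

\paragraph{6.3. Conjugators and centralizers.} We use Britton's lemma \cite[Chapter IV]{LS} and the action of $G$ on its Bass--Serre tree, whose vertex set is $G/\Phi$ \cite{Ser}. Removing a pinch $b_s^{\mp1}ub_s^{\pm1}$, $u\in\Lambda_s$, shortens a word. After removing all pinches, we can reduce the word cyclically by conjugating it by one of its prefixes. Thus an element of length at most $n$ is conjugate, by an element of length at most $n$, either to a word of length at most $n$ in $\Phi$ or to a cyclically reduced word
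\begin{equation}\label{Eq:cyc}
b_{s_1}^{\epsilon_1}p_1\cdots b_{s_k}^{\epsilon_k}p_k\qquad(k\ge1,\ \epsilon_i=\pm1,\ p_i\in\Phi)
\end{equation}
of length at most $n$.

\begin{lem}\label{Lem:hyp}
Suppose that $g^h=g'$, that $|g|+|g'|\le n$, and that $g$ is not conjugate into $\Phi$. Then $g^{h'}=g'$ for some $h'$ with $\pi(h')=\pi(h)$ and $|h'|=O(n)$.
\end{lem}

\begin{proof}
We may assume that $g$ is the word (\ref{Eq:cyc}) and that $g'$ has the same form. The vertex $\Phi$ lies on the axis of $g'$, so $h\Phi$ lies on the axis of $g$. Hence $h=g^lvy$, where $y\in\Phi$ and $v=b_{s_1}^{\epsilon_1}p_1\cdots b_{s_i}^{\epsilon_i}p_i$ for some $0\le i<k$. We can reduce $l$ modulo $m$ without changing $\pi(h)$. Replacing $g$ by its cyclic shift $g^v$, we may therefore assume that $h=y\in\Phi$.

By Britton's lemma, $g'=b_{s_1}^{\epsilon_1}p_1'\cdots b_{s_k}^{\epsilon_k}p_k'$. Put $P_r=p_1\cdots p_r$, $P_r'=p_1'\cdots p_r'$, $P_0=P_0'=1$, and $s_{k+1}=s_1$. Moving $y$ through the word $g'$ one letter $b_s^{\pm1}$ at a time and using Britton's lemma again, we see that $y\in\Phi$ satisfies $gy=yg'$ if and only if
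\begin{equation}\label{Eq:sys}
P_r^{-1}yP_r'\in\Lambda_{s_{r+1}}\quad(0\le r\le k)\qquad\text{and}\qquad y^{-1}P_ky=P_k'.
\end{equation}

\emph{Case 1: $s_{r+1}=s_1$ and $P_r\in\Lambda_{s_1}$ for all $r$.} Then all $P_r'$ also lie in $\Lambda_{s_1}$, and (\ref{Eq:sys}) says that $y\in\Lambda_{s_1}$ and $y^{-1}P_ky=P_k'$. If $P_k=1$, we replace $y$ by an element with the same image from a fixed finite subset of $\Lambda_{s_1}$. Otherwise $y=u^iy_0$, where $u$ generates $C_\Phi(P_k)$ and $|y_0|\le n$. Multiplying $y$ on the left by a power of $P_k^m\in\Lambda_{s_1}\cap\ker\pi$, we can arrange that $|u^i|\le|P_k^m|\le mn$.

\emph{Case 2: $s_{r+1}\ne s_1$ or $P_r\notin\Lambda_{s_1}$ for some $r$.} By Lemma \ref{Lem:overlap}, either $|y|\le9n$ or $y=\alpha w^i\alpha'$, where $w=w_e^{\pm1}$, $i\ge0$, and $|\alpha|,|\alpha'|,|w|\le2n$. We claim that if $|w^i|>(2m+20)n$, then $y'=\alpha w^{i-m}\alpha'$ also satisfies (\ref{Eq:sys}). Since $\pi(y')=\pi(y)$, repeated use of the claim finishes the proof.

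When $(P_r^{-1}\alpha)w^i(\alpha'P_r')$ is freely reduced, at most $3n$ letters cancel at each end of $w^i$, so a block $w^{m+2}$ survives. The reduced word labels a closed path at $0$ in $\Gamma_{s_{r+1}}$, and by ($\dag$) this block is read in the loop with index $e$. As $m_{s_{r+1}}$ divides $m$, its subword $w^m$ labels a closed subpath. Deleting this subpath shows that $P_r^{-1}y'P_r'\in\Lambda_{s_{r+1}}$.

Finally, the elements $Q=\alpha^{-1}P_k\alpha$ and $Q'=\alpha'P_k'(\alpha')^{-1}$ have length at most $5n$ and satisfy $Qw^i=w^iQ'$. Hence the geodesics $[1,w^i]$ and $Q[1,w^i]$ in the Cayley tree of $\Phi$ share a segment of length at least $|w|$, traversed in the same direction. This segment contains an edge labeled $a_j^{\pm1}$. Since $w$ contains only one such letter, $Q\in\langle w\rangle$. Thus $Q'=Q$ commutes with $w$, and $(y')^{-1}P_ky'=P_k'$.
\end{proof}

\begin{lem}\label{Lem:ell}
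Let $g\in\Phi$ be a non-trivial cyclically reduced word with $|g|\le n$.
\begin{enumerate}
\item[(a)] If $g$ is not a cyclic shift of a power of any $w_e$, then every element of $\pi(C_G(g))$ has a preimage of length $O(n)$ in $C_G(g)$.
\item[(b)] Let $g=w_e^l$ with $e\in E_j$. Then $\pi(C_G(g))=L_j$, and every $\gamma\in L_j$ has a preimage in $C_G(g)$ of length at most $2^{e+1}+1$. It has one of length at most $2n_e+1$ if $\gamma\in K_j$ or if $l$ is not coprime to the order of $c_j$.
\item[(c)] If $e\in E_j$, then $\pi$ maps all elements of $C_G(w_e)$ of length at most $2^e$ into $K_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The presentation of $G$ shows that $G=\langle Y\rangle\rtimes\Phi$, where $\langle Y\rangle$ is free on the set $Y$ of elements $ub_su^{-1}$, one for each $s\in S$ and each coset $u\Lambda_s$ in $\Phi$. The group $\Phi$ permutes $Y$. Therefore $C_G(g)=\langle Y_g\rangle\rtimes C_\Phi(g)$, where $Y_g$ is the set of elements of $Y$ fixed by $g$. We associate to $ub_su^{-1}$ the vertex $\Lambda_su^{-1}$ of the Schreier graph. Then $ub_su^{-1}\in Y_g$ if and only if $g$ labels a closed path at this vertex. As $g$ is cyclically reduced, such a path lies in $\Gamma_s$.

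(a) Here the path is not contained in one loop. Let $k<k'$ be the extreme vertices of the ray that it visits. The path does not backtrack, even cyclically, so both vertices carry loops. Hence $k'\ge2k$, and $k'\le2(k'-k)\le n$. The whole path thus lies within distance $2n$ of $0$, and we can choose $u$ with $|u|\le2n$. Also, $C_\Phi(g)$ is generated by a root of $g$. So $C_G(g)$ is generated by elements of length at most $5n$, and each element of its image is a product of at most $m$ of their images.

(b) Now $C_\Phi(g)=\langle w_e\rangle$. The word $g$ labels a closed path in $\Gamma_s$ only if $s$ has type $j$ and $m_s$ divides $l$, and then exactly at the vertices $\Lambda_sz_s^{k_s(e)}w_e^i$, $i\in\ZZ$. Thus $Y_g$ consists of the $\langle w_e\rangle$-conjugates of the elements
$$
z_s^{-k_s(e)}b_sz_s^{k_s(e)},\qquad s\text{ of type }j,\quad m_s\mid l.
$$
The displayed element has image $\gamma_s$ and length at most $2k_s(e)+1$. All assertions follow from the list (i)--(iii).

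(c) Let $\xi u\in C_G(w_e)$ have length at most $2^e$, where $\xi\in\langle Y\rangle$ and $u\in\langle w_e\rangle$. Rewriting a shortest word for $\xi u$ expresses $\xi$ as a product of elements $vb_s^{\pm1}v^{-1}$ with $v\in\Phi$ and $|v|<2^e$. So the reduced form of $\xi$ involves only elements of $Y_{w_e}$ whose vertices lie at distance less than $2^e$ from $0$. By the description in (b), with $l=1$, these are all of kind (i). Hence $\pi(\xi u)\in K_j$.
\end{proof}

\paragraph{6.4. Sufficiency.} Fix a subgroup $H\le F$.

\begin{lem}[Upper bound]\label{Lem:up3}
$\CL_H\preccurlyeq f_H$.
\end{lem}

\begin{proof}
Let $g,g',h\in G_H$ satisfy $g^h=g'$, $g\ne1$, and $|g|+|g'|\le n$. By Lemma \ref{Lem:hyp}, we may assume that $g$ is conjugate into $\Phi$. Since $G$ retracts onto $\Phi$, elements of $\Phi$ that are conjugate in $G$ are conjugate in $\Phi$. Hence $g=vg_0v^{-1}$ and $g'=v'g_0(v')^{-1}$, where $|v|,|v'|=O(n)$ and $g_0\in\Phi$ is cyclically reduced of length at most $n$. We can arrange that $g_0$ is as in part (a) or part (b) of Lemma \ref{Lem:ell}.

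Now $h=vy(v')^{-1}$ with $y\in C_G(g_0)$. Put $H'=\pi(v)^{-1}H\pi(v)\le F$. Replacing $y$ by any $y'\in C_G(g_0)$ with $\pi(y')\in H'\pi(y)$ gives another conjugator in $G_H$. By Lemma \ref{Lem:ell}, we can choose $y'$ of length $O(n)$, unless $g_0=w_e^l$ with $e\in E_j$ and $l$ coprime to the order of $c_j$. In that case $n_e\le n$, and $c_j\in H'$ because $c_j^l=\pi(g_0)\in H'$.

If $H'\notin\calB_j$, then $L_j\subseteq K_jH'$, and taking inverses gives $L_j\subseteq H'K_j$. So we can choose $y'$ with $\pi(y')\in K_j$ and $|y'|\le2n+1$. If $H'\in\calB_j$, we can choose $y'$ with $|y'|\le2\hat f_j(n)+1$. For each of the finitely many $j$ for which this can happen, condition (a) gives $\hat f_j\sim f_j\le f_{H'}\sim f_H$. The lemma follows.
\end{proof}

\begin{lem}[Lower bound]\label{Lem:low3}
$\CL_H\succcurlyeq f_H$.
\end{lem}

\begin{proof}
By condition (b), it suffices to show that $\hat f_j\preccurlyeq\CL_H$ whenever $H\in\calB_j$. Choose an index $s$ of type $j$ with $\gamma_s\in L_j\setminus K_jH$, and let $e\in E_j$. The elements $w_e$ and $b_s^{-1}w_eb_s$ have image $c_j\in H$ and total length at most $2n_e+4$. By Lemma \ref{Lem:ell}(b), $b_s\in C_G(w_e)\ker\pi$, so they are conjugate in $G_H$. If $h\in G_H$ conjugates the first to the second, then $b_sh^{-1}\in C_G(w_e)$ and $\pi(b_sh^{-1})\notin K_j$. By Lemma \ref{Lem:ell}(c), $|h|\ge2^e$. Hence $\CL_H(2n+4)\ge\hat f_j(n)$.
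\end{proof}

Together with Proposition \ref{Prop:nec}, these two lemmas prove Theorem \ref{Thm:main3}.

\begin{proof}[Proof of Corollary \ref{Cor:cyclic}]
Suppose that $F$ is trivial or cyclic of prime power order, so that its subgroups form a chain. Let $H=\langle c\rangle\le F$. Then $\{H\}=\calB(c)$ if $H=F$. Otherwise $\{H\}=\calB(c,H,L)$, where $L$ is the next larger subgroup. All singletons are thus basic, and (b) always holds.

For an arbitrary $F$, every basic set containing $F$ has the form $\calB(c)$, and so it contains $\langle c\rangle$. If $F$ is not cyclic, the family with $f_F(n)=n^2$ and $f_H(n)=n$ for $H\ne F$ therefore violates (b).

In the remaining case, $F=P\times Q$ is cyclic, with $P$ and $Q$ non-trivial of coprime orders. A basic set containing the trivial subgroup is $\calB(1)$, or $\calB(1,K,L)$ with $L\not\subseteq K$. Since $KP\cap KQ=K$, it contains $P$ or $Q$. Hence the family with $f_{\{1\}}(n)=n^2$ and $f_H(n)=n$ for $H\ne\{1\}$ violates (b).
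\end{proof}

\end{document}
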